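# A short proof of the Glickenstein–Payne phase portrait for homogeneous Ricci flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glickenstein and Payne described the Ricci flow on the space of three-dimensional, nonabelian, unimodular metric Lie algebras, taken up to isometry and scaling. We give a short, elementary proof of their description. Two identities identify the phase space. The dynamics then follow from monotonicity and connectedness, without linearisation, invariant manifold theory or asymptotic estimates. As a complement, we parametrise the one trajectory that they left implicit.

## 1. Statement and background

### Milnor's normal form

We use the following facts from Milnor [Mi, §4]. Every three-dimensional unimodular metric Lie algebra has an orthonormal basis with

$$[e_2,e_3]=a_1e_1,\qquad [e_3,e_1]=a_2e_2,\qquad [e_1,e_2]=a_3e_3,$$

and every $a\in\mathbb R^3$ occurs. Let $G_a$ be the corresponding simply connected group with its left-invariant metric. Up to order and a common sign, the sign patterns

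$$(+,+,+),\quad(+,+,-),\quad(+,+,0),\quad(+,0,-),\quad(+,0,0)$$

give, respectively, $\mathrm{SU}(2)$, $\widetilde{\mathrm{SL}_2(\mathbb R)}$, $\widetilde{E(2)}$, $E(1,1)$ and the Heisenberg group.

Put $\mu_i=\frac12(a_1+a_2+a_3)-a_i$. The Levi-Civita connection and the Ricci endomorphism are

$$\nabla_{e_i}e_j=\mu_i\,e_i\times e_j,\qquad \operatorname{Ric}=\operatorname{diag}(r_1,r_2,r_3)=2\operatorname{diag}(\mu_2\mu_3,\ \mu_3\mu_1,\ \mu_1\mu_2).\tag{1}$$

(To check the first formula, note that it defines a metric connection, which is torsion-free because $a_3=\mu_1+\mu_2$, and cyclically.)

### The theorems

Let $\mathcal M$ be the set of Riemannian manifolds $G_a$, $a\ne0$, up to isometry and scaling. Isometries need not preserve the group structure. As in [GP], $\mathcal M$ carries the quotient topology from the structure constants. We write $(x,y)$ for the class of $G_{(1,x,y)}$.

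Rescaling a metric changes the speed of its Ricci flow $\partial_\tau g=-2\operatorname{Ric}$. We therefore use the scale-invariant time $dt=|a|^2d\tau$, and write $\phi_t$ for the resulting flow on $\mathcal M$. Section 3 shows that it is well defined and complete.

**Theorem A** (Glickenstein–Payne). *There is a smooth function $f:(0,1)\to(-\infty,0)$ such that $\mathcal M$ is the disjoint union of the four fixed points*

$$p_1=(0,0),\qquad p_2=(0,-1),\qquad p_3=(1,0),\qquad p_4=(1,1),$$

*the six orbits*

$$\begin{aligned}
T_{1,2}&=\{x=0,\ -1<y<0\}, & T_{1,3}&=\{0<x<1,\ y=0\},\\
T'_{1,3}&=\{x=1,\ y<0\}, & T_{1,4}&=\{0<x<1,\ y=x\},\\
T_{3,4}&=\{x=1,\ 0<y<1\}, & T_{2,3}&=\{0<x<1,\ y=f(x)\},
\end{aligned}$$

*and the three invariant, connected, two-dimensional open sets*

$$\begin{aligned}
B_{1,4}&=\{0<x<1,\ 0<y<x\},\\
B_{1,3}&=\{0<x<1,\ f(x)<y<0\},\\
B'_{1,3}&=\{0<x<1,\ y<f(x)\}.
\end{aligned}$$

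*If $p$ lies in a set with subscripts $i,j$, then $\phi_t(p)\to p_i$ as $t\to-\infty$, and $\phi_t(p)\to p_j$ as $t\to+\infty$.*

**Theorem B** (Glickenstein–Payne).

1. *The points $p_1$ and $p_2$ are the Ricci solitons on the Heisenberg group and on $E(1,1)$. The point $p_3$ is the flat metric on $\widetilde{E(2)}$, and $p_4$ is the round metric on $\mathrm{SU}(2)$.*
2. *The orbits $T_{1,2}$ and $T_{1,3}$ consist of metrics on $E(1,1)$ and $\widetilde{E(2)}$, respectively, with Riemannian submersions onto $\mathbb R$. The orbit $T'_{1,3}$ consists of metrics on $\widetilde{\mathrm{SL}_2(\mathbb R)}$ with Riemannian submersions onto the hyperbolic plane. The orbits $T_{1,4}$ and $T_{3,4}$ consist of metrics on $\mathrm{SU}(2)$ with Riemannian submersions onto the round $2$-sphere. Over a fixed base, their fibres are respectively longer and shorter than those of the round $3$-sphere.*
3. *The set $B_{1,4}$ consists of metrics on $\mathrm{SU}(2)$. The sets $B_{1,3}$ and $B'_{1,3}$ consist of metrics on $\widetilde{\mathrm{SL}_2(\mathbb R)}$.*

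### Previous proofs

Isenberg and Jackson [IJ] analysed the forward flow one group at a time. Cao and Saloff-Coste [CS] did the same for the backward flow.

The global picture is due to Glickenstein and Payne [GP]. They identify $\mathcal M$ in an appendix, following ideas of Lastaria [Las]. That argument uses a formula for $|\nabla\operatorname{Ric}|^2$, divides the parameter domain into six pieces, and proves four propositions comparing points within and between the pieces. For the dynamics, they linearise at the fixed points and obtain $T_{2,3}$ from the stable manifold and Hartman–Grobman theorems. The remaining limits are left to an analysis of the phase diagram.

Cao, Guckenheimer and Saloff-Coste [CGS] found $T_{2,3}$ independently. Their proof combines the asymptotic theorems of [IJ] and [CS] with the stable manifold theorem. May and Wears [MW] later treated the unimodular and non-unimodular algebras together. They work up to isomorphism and scaling, which is a priori a finer relation than the one defining $\mathcal M$.

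### What is new

Theorems A and B are known. Our contribution is a simpler proof, with three changes.

* **The phase space.** The case analysis in the appendix of [GP] is replaced by the two identities in Lemma 1. The formula for $|\nabla\operatorname{Ric}|^2$ is not needed.
* **The limits.** Along each orbit $x$ is monotone and $y$ turns at most once. This gives convergence of every orbit, including convergence to the degenerate fixed point $p_3$, with no local analysis and no estimates.
* **The separatrix.** Its existence follows from connectedness, and its uniqueness from the single formula (4). This replaces the stable manifold theorem, the Hartman–Grobman theorem and the asymptotic input of [CGS].

Some ingredients are borrowed. The coordinates $(x,y)$ and the planar system (3) are those of [GP]. The two barriers in Step 3 below appear in [CS], and one of them also in [GP]. Combining connectedness with a comparison of two solutions is the classical shooting, or "antifunnel", method; see [HW].

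Besides Milnor's facts above, the proof of Theorem A uses only existence, uniqueness and continuous dependence for ordinary differential equations. The proof of Theorem B also uses O'Neill's formula. Section 5 is not needed for either.

## 2. The phase space

**Lemma 1.** *For $a,b\neq0$, the manifolds $G_a$ and $G_b$ are isometric up to scaling if and only if $a$ and $b$ agree up to order and a nonzero factor. Thus $\mathcal M=\mathbb{RP}^2/S_3$.*

*Proof.* Permuting the frame permutes $a$, up to a common sign. Multiplying the frame by $s\ne0$ and declaring it orthonormal rescales the metric and multiplies $a$ by $s$. This proves "if".

The map $a\mapsto\mu$ is a linear isomorphism that commutes with permutations. For the converse, it therefore suffices to recover $\mu$, up to order and a nonzero factor, from the Riemannian manifold $G_a$. By (1), $\operatorname{Ric}$ has rank $3$, $1$ or $0$ according as none, one or two of the $\mu_i$ vanish.

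In rank $0$, $\mu$ is a multiple of a coordinate vector. In rank $3$,

$$\mu=2\mu_1\mu_2\mu_3\,\bigl(r_1^{-1},\,r_2^{-1},\,r_3^{-1}\bigr).$$

In rank $1$, say $\mu_1=0$. Then $\pm e_1$ are the only unit vector fields in the image of $\operatorname{Ric}$, so $|\nabla e_1|^2=\mu_2^2+\mu_3^2$ is an isometry invariant. So is the scalar curvature $\operatorname{scal}=2\mu_2\mu_3$. The identity

$$(\mu_2\pm\mu_3)^2=|\nabla e_1|^2\pm\operatorname{scal}$$

now determines $(\mu_2,\mu_3)$ up to order and a common sign. ∎

Up to positive factors, the only nonincreasing representatives of a point of $\mathbb{RP}^2/S_3$ are some $(a_1,a_2,a_3)$ and its reverse $(-a_3,-a_2,-a_1)$. At least one has nonnegative middle entry, and both do only if $a_2=0$. So $\mathcal M$ is a quotient of the compact triangle

$$\Delta=\{[a]\in\mathbb{RP}^2:\ a_1\ge a_2\ge a_3,\ a_2\ge0\}=\{0\le x\le1,\ y\le x\}\cup\{\infty\}.$$

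Here $x=a_2/a_1$ and $y=a_3/a_1$, and $\infty=[0:0:1]$ is the vertex approached as $y\to-\infty$. The only identifications are

$$(0,y)\sim(0,1/y)\quad(y<0),\qquad \infty\sim(0,0).$$

In particular, the interior of $\Delta$ embeds as an open subset of $\mathcal M$. Also, for any negative function $f$, the thirteen sets in Theorem A partition $\mathcal M$.

## 3. Proof of Theorem A

### The equations

Fix a Milnor frame with structure constants $a^0$, and consider the metric $\operatorname{diag}(q_1,q_2,q_3)$ in that frame. Normalising the frame gives a Milnor frame for this metric, with $a_i=a_i^0q_i/\sqrt{q_1q_2q_3}$. So all these metrics have diagonal Ricci tensor, and the Ricci flow is $dq_i/d\tau=-2r_iq_i$. Writing a dot for $d/dt$, we get

$$\dot a_i=|a|^{-2}\,(r_1+r_2+r_3-2r_i)\,a_i.\tag{2}$$

This vector field is equivariant under permutations and under multiplication by nonzero scalars. It therefore defines a complete flow on the compact surface $\mathbb{RP}^2$, which descends to the flow $\phi_t$ on $\mathcal M$.

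The lines $a_i=0$ are invariant, and by symmetry so are the lines $a_i=a_j$. Hence $\Delta$, its sides, the triangle $B_{1,4}$ and the half-strip

$$R=\{0<x<1,\ y<0\}$$

are invariant.

By (1), $r_1-r_2=(a_1-a_2)(a_1+a_2-a_3)$, and similarly for $r_1-r_3$. So (2) gives

$$\dot x=\rho\,x(1-x)(1+x-y),\qquad \dot y=\rho\,y(1-y)(1-x+y),\tag{3}$$

where $\rho=2/(1+x^2+y^2)>0$. We work in $\Delta$. Recall that if an orbit converges as $t\to+\infty$ or $t\to-\infty$, then its limit is a fixed point.

### Step 1. The complement of $R$

Since $1+x-y\ge1$, we have $\dot x>0$ whenever $0<x<1$. On the side $x=0$ we have $\dot y=\rho y(1-y^2)$. On the side $x=1$ we have $\dot y=\rho y^2(1-y)$. So the fixed points in $\Delta$ are $p_1,\dots,p_4$ and the second copy $\infty$ of $p_1$.

The same signs show that the five segments $T_{1,2}$, $T'_{1,3}$, $T_{3,4}$, $T_{1,3}$ and $T_{1,4}$ are orbits, traversed in the stated directions.

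In $B_{1,4}$ both $x$ and $y$ increase, so every orbit converges at both ends. The backward limit has $x<1$ and $y\ge0$, so it is $p_1$. The forward limit has $y>0$, so it is $p_4$.

### Step 2. Every orbit in $R$ converges at both ends

Put $n=1-x+y$. In $R$, the derivative $\dot y$ has the sign of $-n$. Where $n=0$ we have $\dot n=-\dot x<0$. So along an orbit $n$ vanishes at most once, passing from positive to negative. Hence both $x$ and $y$ are monotone near each end of the orbit, and both ends converge in $\Delta$.

Since $\dot y>0$ wherever $y\le-1$, the forward limit is not $\infty$. It has $x>0$ and $y\le0$, so it is $p_3$. Since $x$ increases, the backward limit is $(0,0)$, $(0,-1)$ or $\infty$. Write

$$R=U\sqcup T\sqcup V$$

according to these three possibilities.

### Step 3. The set $T$ is nonempty

Suppose that $n>0$ at some point of an orbit. Then $y>-1$ there, and $n>0$ at all earlier times. So $y$ rises as time runs backward, and the backward limit is $(0,0)$. Suppose instead that $y<-1$ at some point. Then $y$ falls as time runs backward, and the backward limit is $\infty$.

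Conversely, an orbit in $U$ has $n\to1$, and an orbit in $V$ has $y\to-\infty$, as $t\to-\infty$. So $U$ is the union of the orbits that meet $R\cap\{n>0\}$, and $V$ is the union of those that meet $R\cap\{y<-1\}$. Thus $U$ and $V$ are open and nonempty. Since $R$ is connected, $T\ne\emptyset$.

### Step 4. The set $T$ is a single orbit

An orbit in $T$ runs from $(0,-1)$ to $(1,0)$ with $\dot x>0$, so it is the graph of a smooth function on $(0,1)$. For $y<0$ put $v(y)=\log(1-1/y)$. Then $v'(y)=-1/(y(1-y))>0$. By (3), along any orbit in $R$,

$$\frac{d}{dx}\,v(y)=\frac1{x(1-x)}\left(1-\frac2{1+x-y}\right).\tag{4}$$

For fixed $x$, the right side is a decreasing function of $y$.

Suppose that $T$ contained two orbits. They are disjoint, so they are graphs of functions $f_1<f_2$. Then $v(f_2(x))-v(f_1(x))$ is positive, and by (4) it decreases in $x$. But it tends to $v(-1)-v(-1)=0$ as $x\downarrow0$, which is impossible.

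So $T$ is the graph $T_{2,3}$ of one function $f$. Its complement in $R$ has exactly two components, the open sets $B_{1,3}$ and $B'_{1,3}$. Each is invariant, because orbits are connected. Their union is $U\cup V$, where the backward limit is $(0,0)$ or $\infty$. Both of these points represent $p_1$. This proves Theorem A. ∎

## 4. Proof of Theorem B

The underlying groups are read off from the signs of $(1,x,y)$. In particular, this proves part 3.

**The fixed points.** By (1), $\operatorname{Ric}=0$ at $p_3$ and $\operatorname{Ric}=\frac12I$ at $p_4$. In dimension three, these metrics are therefore flat and round, respectively. At $p_1$ and $p_2$, formula (1) gives

$$\operatorname{Ric}=-\tfrac32I+\operatorname{diag}(2,1,1)\qquad\text{and}\qquad\operatorname{Ric}=-2I+\operatorname{diag}(2,0,2).$$

Each has the form $\lambda I+D$, where $D$ is a symmetric derivation of the Lie algebra. Following Lauret [Lau], let $W$ be the vector field generating the automorphisms with differentials $e^{-sD}$. Then $\mathcal L_Wg=-2g(D\cdot,\cdot)$, which gives the soliton equation $\operatorname{Ric}+\frac12\mathcal L_Wg=\lambda g$. These are the known solitons of [Lau, BD, Lo]. By Theorem A, no metric outside the four classes $p_i$ evolves only by diffeomorphisms and scaling.

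**The orbits $T_{1,2}$ and $T_{1,3}$.** Here some $a_k$ vanishes. The unit covector $\langle e_k,\cdot\rangle$ then annihilates all brackets, so it integrates to a surjective homomorphism $G_a\to\mathbb R$. The differential of this map is left-invariant and has norm one. So the map is a Riemannian submersion.

**The orbits $T'_{1,3}$, $T_{3,4}$ and $T_{1,4}$.** After permuting and scaling, $a=(1,1,c)$, with $c<0$, $0<c<1$ and $c>1$, respectively. The value $c=1$ gives $p_4$.

The map $\operatorname{ad}e_3$ sends $e_1\mapsto e_2$ and $e_2\mapsto-e_1$, so it is skew-symmetric with kernel $\mathbb Re_3$. Hence $L=\exp(\mathbb Re_3)$ acts isometrically on $G_a$ by right translations. The subgroup $L$ is closed, since it is the identity component of the stabiliser of $e_3$ under $\operatorname{Ad}$. So $G_a\to G_a/L$ is a Riemannian submersion onto a simply connected homogeneous surface.

By O'Neill's formula [ON], the curvature of the base is $\sec(e_1,e_2)+\frac34\bigl|[e_1,e_2]^{\mathrm{vert}}\bigr|^2$. Here $r_1=r_2=c-c^2/2$ and $r_3=c^2/2$, so this curvature equals

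$$\tfrac12(r_1+r_2-r_3)+\tfrac34c^2=c.$$

The base is therefore a hyperbolic plane if $c<0$ and a round sphere if $c>0$.

Let $c>0$. Since $\operatorname{ad}e_3$ has eigenvalues $0,\pm i$, the element $e_3\in\mathfrak{su}(2)$ is conjugate to $\operatorname{diag}(i/2,-i/2)$. So the submersion is the Hopf fibration, and its fibres have length $4\pi$. After rescaling the base to curvature $1$, they have length $4\pi\sqrt c$. This is greater than the round value $4\pi$ on $T_{1,4}$ and smaller on $T_{3,4}$. ∎

## 5. Complement: a formula for $T_{2,3}$

In [GP] the orbit $T_{2,3}$ is called "somewhat mysterious", and only a Taylor approximation to it is given. The Ricci flow on $\mathrm{SU}(2)$ is known to be the Darboux–Halphen system [CGLP, Appendix B], [BOP]. That system has a classical solution in elliptic integrals, which underlies the Atiyah–Hitchin metric [AH]. This solution has mixed signs, and we observe that it is exactly $T_{2,3}$.

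For $0<m<1$, put $\delta=\sqrt{1-m\sin^2\theta}$, and let

$$\mathsf K=\int_0^{\pi/2}\delta^{-1}\,d\theta,\qquad \mathsf E=\int_0^{\pi/2}\delta\,d\theta .$$

**Proposition 2.** *The orbit $T_{2,3}$ is the curve*

$$x=\frac{\mathsf E-(1-m)\mathsf K}{\mathsf E},\qquad y=\frac{\mathsf E-(1-m)\mathsf K}{\mathsf E-\mathsf K},\qquad 0<m<1.$$

*Proof.* Put

$$u=\mathsf E-(1-m)\mathsf K=m\int_0^{\pi/2}\frac{\cos^2\theta}{\delta}\,d\theta>0,\qquad w=\mathsf E-\mathsf K=-m\int_0^{\pi/2}\frac{\sin^2\theta}{\delta}\,d\theta<0.$$

Then $x=u/\mathsf E$ and $y=u/w$. Also $1-x=(1-m)\mathsf K/\mathsf E$ and $1-y=-m\mathsf K/w$. In particular, the curve lies in $R$.

With primes denoting $d/dm$, Legendre's formulas [DLMF, §19.4] read $\mathsf E'=w/(2m)$ and $\mathsf K'=u/(2m(1-m))$. They give $u'=\mathsf K/2$ and $w'=-\mathsf E/(2(1-m))$. Therefore

$$\begin{aligned}
\frac{x'}x&=\frac{\mathsf K}{2u}-\frac{w}{2m\mathsf E}=-\frac{w}{2mu}\,(1+x-y),\\
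\frac{y'}y&=\frac{\mathsf K}{2u}+\frac{\mathsf E}{2(1-m)w}=\frac{\mathsf E}{2(1-m)u}\,(1-x+y).
\end{aligned}$$

This is (3) with $\rho$ replaced by the positive function $-w\mathsf E/(2m(1-m)u\mathsf K)$. So the curve runs along one orbit.

As $m\to0$, we have $u/m\to\pi/4$ and $w/m\to-\pi/4$, so $(x,y)\to p_2$. By Theorem A, the orbit is $T_{2,3}$. As $m\to1$, we have $x\to1$, because $\mathsf E\ge1$ and $(1-m)\mathsf K\le\frac\pi2\sqrt{1-m}$. So the curve covers the whole orbit. ∎

## References

[AH] M. Atiyah and N. Hitchin, *The Geometry and Dynamics of Magnetic Monopoles*, Princeton University Press, 1988.

[BD] P. Baird and L. Danielo, Three-dimensional Ricci solitons which project to surfaces, *J. Reine Angew. Math.* 608 (2007), 65–91.

[BOP] I. Bakas, D. Orlando and P. M. Petropoulos, Ricci flows and expansion in axion-dilaton cosmology, arXiv:hep-th/0610281.

[CGLP] M. Cvetič, G. W. Gibbons, H. Lü and C. N. Pope, Cohomogeneity one manifolds of Spin(7) and G₂ holonomy, arXiv:hep-th/0108245.

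[CGS] X. Cao, J. Guckenheimer and L. Saloff-Coste, The backward behavior of the Ricci and cross curvature flows on SL(2,ℝ), arXiv:0906.4157.

[CS] X. Cao and L. Saloff-Coste, Backward Ricci flow on locally homogeneous three-manifolds, arXiv:0810.3352.

[DLMF] *NIST Digital Library of Mathematical Functions*, Chapter 19.

[GP] D. Glickenstein and T. L. Payne, Ricci flow on three-dimensional, unimodular metric Lie algebras, arXiv:0909.0938.

[HW] J. H. Hubbard and B. H. West, *Differential Equations: A Dynamical Systems Approach, Part I*, Springer, 1991.

[IJ] J. Isenberg and M. Jackson, Ricci flow of locally homogeneous geometries on closed manifolds, *J. Differential Geom.* 35 (1992), 723–741.

[Las] F. G. Lastaria, Homogeneous metrics with the same curvature, *Simon Stevin* 65 (1991), 267–281.

[Lau] J. Lauret, Ricci soliton homogeneous nilmanifolds, *Math. Ann.* 319 (2001), 715–733.

[Lo] J. Lott, On the long-time behavior of type-III Ricci flow solutions, *Math. Ann.* 339 (2007), 627–666.

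[Mi] J. Milnor, Curvatures of left invariant metrics on Lie groups, *Advances in Math.* 21 (1976), 293–329.

[MW] R. D. May and T. H. Wears, Three-dimensional metric Lie algebras and Ricci flow, *J. Lie Theory* 30 (2020), 811–836.

[ON] B. O'Neill, The fundamental equations of a submersion, *Michigan Math. J.* 13 (1966), 459–469.
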